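\documentclass[aps,prd,nofootinbib,eqsecnum,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\f{\frac}
\def\p{\partial}
\def\MA{\mathcal{A}}
\def\MO{\mathcal{O}}

\begin{document}
\title{Exact Entropy Maximum and Rigidity of the Gravity Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black hole has been proposed to be the configuration of largest thermodynamic entropy for a given surface area $\MA$. Order-of-magnitude estimates for static spherical matter identify it with a horizonless gravity condensate. We solve a precise version of this maximization problem exactly, with no symmetry assumed. We impose the Bousso-Flanagan-Marolf gradient condition on the entropy current, its standard initial condition, and a cutoff $2/b^2$ on the null Ricci curvature. The maximum entropy is found in closed form and behaves as $\MA/4l_p^2-(\pi b^2/l_p^2)\log(\MA/b^2)$, which sharpens the Bousso bound optimally in this class. Saturation forces the surface to be a round sphere and its light-sheet to be a shear-free cone. In a static spacetime it forces the whole interior to be spherically symmetric, with the exponential redshift of the condensate. We construct explicit maximizers with a smooth center, including rotating ones whose dimensionless spin stays finite at large area. Finally, we derive the no-trapping inequality assumed in the earlier analysis.
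\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
How much entropy can a surface of given area enclose, and which spacetime holds that much? The Bousso bound $S\leq\MA/4l_p^2$ \cite{Bousso} addresses the first question ($l_p^2\equiv\hbar G$). The second becomes central if black holes are to be defined by maximal entropy rather than by a horizon \cite{Dvali,Oriti}.

Yokokura \cite{Y} studied it for static spherical solutions of
\begin{equation}\label{Einstein}
G_{\mu\nu}=8\pi G\langle T_{\mu\nu}\rangle .
\end{equation}
He bounded the local temperature by the species scale, and required each quantum to stay at least a wavelength away from being trapped (the static condition). Saturating both, he arrived at the metric
\begin{equation}\label{KY}
ds^2=-\f{\ell^2}{r^2}e^{r^2/b^2}dt^2+\f{r^2}{\ell^2}dr^2+r^2d\Omega^2,\qquad b^2=\eta\ell^2,
\end{equation}
for $\ell\lesssim r\leq R$, with entropy $\MA/4l_p^2$ at leading order. This \textit{gravity condensate} had appeared in Refs.~\cite{KMY,KY4,Y1}. In the notation of Ref.~\cite{Y}, $\ell^2=2\sigma$ is of order $l_p^2$ times the number of fields, and $\eta$ is the parameter in the equation of state $p_r=\f{2-\eta}{\eta}\rho$.

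That analysis leaves several points open. Spherical symmetry and staticity are assumed, and later work on the model \cite{LY,JY} is also spherical. The upper bound is an order estimate, and the coefficient $1/4$ is evaluated only on the candidate \eqref{KY}. The redshift is selected within a power-law ansatz, and the center is excluded. Rotation, the correction to the area law and the origin of the static condition are raised as questions.

Rigorous bounds without symmetry are known. Local conditions on an entropy current imply $S\leq\MA/4l_p^2$ \cite{FMW,BFM,ST,GL}, and equilibrium thermodynamics together with the Unruh effect gives $S\leq \MA/2l_p^2$ \cite{AV}. Saturation of the Bousso bound has been discussed in Refs.~\cite{CE,BFL}. These results do not determine a maximizer at finite area. Under the conditions of Refs.~\cite{BFM,ST}, for example, the Bousso bound is saturated only trivially \cite{ST}.

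In this paper we combine the two approaches. We take the entropy conditions of Refs.~\cite{BFM,ST}, and replace the two semi-classical inequalities of Ref.~\cite{Y} by one curvature cutoff that follows from them (Sec.~\ref{s:entropy}). The choice is suggested by the observation in Ref.~\cite{Y} that \eqref{KY} saturates the gradient condition of Ref.~\cite{BFM} at leading order. For any spacetime in this class, and a surface of any shape, we prove (Secs.~\ref{s:bound} and \ref{s:Smax})
\begin{equation}\label{main}
S\leq S_{max}=\f{\MA}{4l_p^2}-\f{2\pi b^2}{l_p^2}\int_0^1dy\,y^2\,\f{1-e^{-Z(1-y^2)}}{1-y^2},
\qquad Z\equiv\f{\MA}{8\pi b^2}.
\end{equation}
The bound is attained for every $\MA$. At large area,
\begin{equation}\label{log}
S_{max}=\f{\MA}{4l_p^2}-\f{\pi b^2}{l_p^2}\left[\log\f{\MA}{2\pi b^2}+\gamma_E-2+\MO(Z^{-1})\right],
\end{equation}
where $\gamma_E$ is Euler's constant.

We then solve the saturation condition (Sec.~\ref{s:main}). The surface must be a round sphere, and its light-sheet must be the shear-free light cone of a point. In a stationary spacetime the metric is fixed up to one function and six constants. In a static spacetime it is necessarily spherically symmetric, with $-g_{tt}g_{rr}=e^{r^2/b^2}$ exactly. The symmetry and the redshift of \eqref{KY} are therefore consequences of entropy maximization.

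Explicit maximizers are
\begin{equation}\label{solution}
ds^2=-e^{2z}f\,dt^2+\f{dr^2}{f}+r^2\left[d\theta^2+\sin^2\theta\,(d\phi+\omega h\,dt)^2\right],\qquad z\equiv\f{r^2}{2b^2},
\end{equation}
\begin{equation}\label{fh}
f=\int_0^1dy\,e^{-\eta z(1-y^2)},\qquad h=3\int_0^1dy\,y^2e^{z(1-y^2)},
\end{equation}
for $1\leq\eta\leq2$ and $|\omega|b\leq1/12$. They are smooth and horizonless on all of $0\leq r\leq R$. The member $\omega=0$ is the unique static maximizer with the equation of state above, and it approaches \eqref{KY} for $r\gg b$. The other members carry an angular momentum of order $\MA/G$.

In Sec.~\ref{s:origin} we return to static spherical matter and derive the static condition from local inequalities. Section~\ref{s:conclusion} lists what remains open. In particular, the stress tensor of \eqref{solution} is read off from \eqref{Einstein}, and we do not construct a quantum state that produces it.

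\section{Entropy on a light-sheet}\label{s:entropy}
\subsection{Setup}
Let $B$ be a closed connected spacelike surface of area $\MA\equiv4\pi R^2$ in a smooth four-dimensional solution of \eqref{Einstein}. Its shape and topology are arbitrary. Let $\Sigma_L$ be a light-sheet of $B$, generated by future-directed null geodesics that leave $B$ orthogonally with expansion $\Theta<0$. Each generator is followed to an end point in the spacetime. This point lies at or before the first focal point and depends continuously on the generator.

The entropy current $s^\mu$ is future-directed causal or zero. It is continuous, and it is $C^1$ except possibly at the end points. We denote its flux through $\Sigma_L$ by $S$.\footnote{Suppose that $B$ bounds a compact region of a static slice and that $s^\mu$ is static and parallel to the Killing vector. The generators project to the geodesics of the optical metric normal to $B$. Stopped at the cut locus, they cover the region once, up to a set of measure zero. Then $S$ is the volume integral of the entropy density, which is the quantity used in Ref.~\cite{Y}.}

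We assume the gradient condition of Bousso, Flanagan and Marolf \cite{BFM} and the initial condition of Strominger and Thompson \cite{ST}:
\begin{align}
|k^\mu k^\nu\nabla_\mu s_\nu|&\leq\f{2\pi}{\hbar}\langle T_{\mu\nu}\rangle k^\mu k^\nu=\f{R_{\mu\nu}k^\mu k^\nu}{4l_p^2}
&&\text{for null }k^\mu,\label{C1}\\
-s_\mu k^\mu&\leq\f{|\Theta|}{4l_p^2}&&\text{on $B$, for $k^\mu$ along the generators.}\label{C2}
\end{align}
The second holds automatically if $s^\mu$ vanishes on $B$. Until Sec.~\ref{s:metric} we use \eqref{C1} only along the generators.

By \eqref{C1} the null convergence condition holds, so $\Theta$ stays negative. On each generator we define the area radius $r$ by writing the transverse area element as $(r/R)^2$ times its value on $B$. It decreases from $R$ to an end value $r_e\geq0$. From now on the tangent to the generators is normalized as $k=-\p_r$, so that $\Theta=-2/r$. Our third and last assumption is the cutoff
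\begin{equation}\label{C3}
\mu\equiv R_{\mu\nu}k^\mu k^\nu\leq\f{2}{b^2}\qquad\text{on }\Sigma_L .
\end{equation}
We call a configuration \textit{admissible} if it satisfies \eqref{C1}--\eqref{C3}.

It is convenient to use the filling fraction
\begin{equation}\label{q}
q\equiv\f{4l_p^2(-s_\mu k^\mu)}{|\Theta|}=2l_p^2\,r\,(-s_\mu k^\mu)\geq0 .
\end{equation}
It is the entropy collected per unit of area lost, in units of $1/4l_p^2$. With a bar for the area average over $B$,
\begin{equation}\label{S}
S=\f{2\pi}{l_p^2}\,\overline{\int_{r_e}^Rdr\,r\,q}\,.
\end{equation}

\subsection{Self-gravity}\label{s:self}
Gravity enters through the focusing of the generators. Write $\nabla_kk=\kappa k$, and let $\varsigma^2\geq0$ be the square of the shear. The Raychaudhuri equation is $k(\Theta)=\kappa\Theta-\f12\Theta^2-\varsigma^2-\mu$. For $\Theta=-2/r$ it reduces to
\begin{equation}\label{kappa}
\kappa=-\f r2(\mu+\varsigma^2).
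\end{equation}
Condition \eqref{C1} implies that $\delta\equiv\mu+4l_p^2k^\mu k^\nu\nabla_\mu s_\nu$ is non-negative. Using $k^\mu k^\nu\nabla_\mu s_\nu=k(s\cdot k)-\kappa\,s\cdot k$, we find
\begin{equation}
\delta=\mu+\left(\f{2q}{r}\right)'-(\mu+\varsigma^2)q ,
\end{equation}
where a prime means $\p_r$. In terms of $\varepsilon\equiv(1-q)/r$, this reads
\begin{equation}\label{transport}
-\varepsilon'+\f{r\mu}{2}\,\varepsilon=\f1{r^2}+\f{\delta+\varsigma^2q}{2}.
\end{equation}
The right-hand side is positive, and $\varepsilon(R)\geq0$ by \eqref{C2}. Integrating inward, we obtain
\begin{equation}\label{q1}
q<1\qquad\text{for }r<R .
\end{equation}

With \eqref{S}, this reproduces the proof of the Bousso bound in Refs.~\cite{BFM,ST}. The term $1/r^2$ in \eqref{transport} comes from $\Theta^2$ and is discarded there. We will keep it.

\subsection{Meaning of the cutoff}\label{s:cutoff}
Let us relate \eqref{C3} to Ref.~\cite{Y}. Consider static spherical matter with $g_{rr}=1/f(r)$, entropy density $s$ per unit volume, and the Gibbs relation $Ts=\rho+p_r$. The two inequalities of Ref.~\cite{Y}, normalized so that the condensate saturates them, are
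\begin{equation}\label{Ycond}
T\leq\f{\hbar}{2\pi L},\qquad \f{\hbar}{2\pi\eta T}\leq r\sqrt f,\qquad L\equiv\eta\ell .
\end{equation}
Together they give the static condition at maximal excitation,
\begin{equation}\label{static}
r\sqrt f\geq\ell .
\end{equation}
In this setting $\mu=8\pi G(\rho+p_r)/f$ and $q=2l_p^2rs/\sqrt f$. Therefore
\begin{equation}\label{muT}
\mu=\f{4\pi\,qT}{\hbar\,r\sqrt f}.
\end{equation}
Since $q\leq1$, the inequalities \eqref{Ycond} imply \eqref{C3} with $b^2=L\ell=\eta\ell^2$.

The cutoff is thus weaker than \eqref{Ycond}, and it needs neither a temperature nor a Killing vector. It also makes sense at a smooth center, where \eqref{static} cannot hold. Conditions \eqref{C1} and \eqref{C2}, on the other hand, are additions to the assumptions of Ref.~\cite{Y}. Some addition is necessary, because \eqref{Ycond} alone allows $S>\MA/4l_p^2$ (Appendix~\ref{A:example}).

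\section{Upper bound}\label{s:bound}
We now use the cutoff. Adding $\f r2(\f{2}{b^2}-\mu)\varepsilon$ to both sides of \eqref{transport} gives
\begin{equation}\label{X}
-\varepsilon'+\f{r}{b^2}\varepsilon=\f1{r^2}+\f X2,\qquad
X\equiv\delta+\varsigma^2q+\left(\f2{b^2}-\mu\right)(1-q).
\end{equation}
Each of the three terms in $X$ is non-negative. Set $z=r^2/2b^2$, $\tilde z=\tilde r^2/2b^2$ and $Z=R^2/2b^2$. The solution of \eqref{X} is
\begin{equation}\label{qsol}
q=q_*-r\left[e^{z-Z}\varepsilon(R)+\f12\int_r^Rd\tilde r\,e^{z-\tilde z}X(\tilde r)\right],
\qquad
q_*\equiv1-r\int_r^R\f{d\tilde r}{\tilde r^2}\,e^{z-\tilde z}.
\end{equation}
Hence $q\leq q_*(r)$ at every point of every generator.

An integration by parts gives
\begin{equation}\label{Psi}
q_*=\f r2e^z\Psi(r),\qquad\Psi(r)\equiv\f{2e^{-Z}}{R}+\f2{b^2}\int_r^Rd\tilde r\,e^{-\tilde z},
\end{equation}
so $q_*>0$ for $r>0$. Using $\tilde r^{-2}\leq\tilde r/r^3$ in \eqref{qsol}, we also have
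\begin{equation}\label{qrange}
0<1-q_*\leq\f{b^2}{r^2}\qquad(0<r<R).
\end{equation}

Define
\begin{equation}\label{Smaxdef}
S_{max}\equiv\f{2\pi}{l_p^2}\int_0^Rdr\,r\,q_* ,
\end{equation}
which depends only on $\MA$ and $b$. Substituting \eqref{qsol} into \eqref{S} and exchanging the order of integration, we obtain the identity
\begin{equation}\label{deficit}
S_{max}-S=\f{2\pi}{l_p^2}\,\overline{\left[\int_0^{r_e}dr\,rq_*+W(R)\,\varepsilon(R)+\f12\int_{r_e}^Rdr\,WX\right]},
\qquad W(r)\equiv\int_{r_e}^rd\tilde r\,\tilde r^2e^{\tilde z-z}.
\end{equation}
No term on the right is negative. Thus \textit{every admissible configuration satisfies $S\leq S_{max}$, whatever its shape, rotation or time dependence.}

\section{Entropy-maximized configuration}\label{s:main}
We first derive what $S=S_{max}$ implies, and then construct configurations that achieve it.

\subsection{Saturating light-sheet}\label{s:cone}
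Suppose that $S=S_{max}$. By continuity, each term of \eqref{deficit} vanishes on every generator. Thus $r_e=0$, $\varepsilon(R)=0$ and $X=0$, and \eqref{qsol} gives $q=q_*$. Since $0<q_*<1$ for $0<r<R$, the equation $X=0$ means
\begin{equation}\label{sat}
\mu=\f2{b^2},\qquad\varsigma=0,\qquad\delta=0 .
\end{equation}
Conversely, \eqref{sat} together with $r_e=0$ and $q(R)=1$ gives $S=S_{max}$.

By \eqref{kappa}, $K\equiv e^{-z}k$ is affinely parametrized, with $d\lambda=-e^zdr$. All generators therefore have the same affine length $\lambda_*=\int_0^Rdr\,e^z$. Let $\Phi_\lambda(x)=\exp_x(\lambda K)$ for $x\in B$. For $V$ tangent to $B$, the Jacobi field $Y=d\Phi_\lambda(V)$ is orthogonal to $K$. Because the shear vanishes,
\begin{equation}\label{Y}
|Y|^2=\f{r^2}{R^2}|V|^2 .
\end{equation}

\textit{The generators meet at one point.} At $\lambda_*$, the vector $Y$ has zero norm and is orthogonal to $K$, so it is proportional to $K$. Hence $d\Phi_{\lambda_*}$ has rank at most one. Suppose that the rank is one somewhere, and therefore on an open set. By the constant-rank theorem, the image is locally a curve, and some curve in $B$ is mapped to a single point of it. The generators starting on the latter curve all reach that point tangent to the image, so they lie on one null geodesic. This is impossible, because their starting points form a spacelike curve. Thus $d\Phi_{\lambda_*}=0$, and all generators end at one point $p$.

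\textit{The surface is round.} Let $k_p(x)$ be the value of $K$ at $p$ on the generator from $x$. We have $Y(\lambda_*)=0$ and $\nabla_KY(\lambda_*)=dk_p(V)$. Also $r/(\lambda_*-\lambda)\to1$ at $p$. Then \eqref{Y} gives $|dk_p(V)|=|V|/R$. So $k_p$ immerses $B$, rescaled to area $4\pi$, isometrically into the null cone of the tangent space at $p$.

Next, \eqref{q} and \eqref{Psi} give $-4l_p^2\,s\cdot K=\Psi(r)$. By continuity of the current,
\begin{equation}
-4l_p^2\,s(p)\cdot k_p(x)=\Psi(0)>0\qquad\text{for all }x\in B .
\end{equation}
The image of $k_p$ thus lies in a plane section of the null cone. This section is a round sphere if $s(p)$ is timelike, and an intrinsically flat plane if $s(p)$ is null. A local isometry from a closed surface to a connected surface is a covering, so the plane is excluded. The sphere is simply connected, so $k_p$ is an isometry onto it. Its area is then $4\pi$, and
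\begin{equation}\label{kp}
k_p=u_p-n .
\end{equation}
Here $u_p$ is the unit vector along $s(p)$, and $n$ runs over the unit vectors orthogonal to $u_p$.

We conclude that \textit{in any admissible spacetime, $S=S_{max}$ forces $B$ to be a round sphere and $\Sigma_L$ to be a shear-free light cone on which $\mu=2/b^2$.}

\subsection{Determination of the interior metric}\label{s:metric}
Now let the maximizer be stationary. By this we mean that there is a Killing vector $\xi$, timelike on $\Sigma_L$ and at $p$, and that $s^\mu$ is parallel to $\xi^\mu$ and invariant under its flow. Rigid rotation is allowed. We normalize $\xi(p)=u_p$.

Transport the cone along $\xi=\p_w$, and label its generators by angles $x^A$. The product $\xi\cdot K$ is constant along each generator, and it equals $-1$ by \eqref{kp}. Hence $g_{wr}=e^z$, and the metric has the Bondi-Sachs form
\begin{equation}\label{Bondi}
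ds^2=-e^{2z}f\,dw^2+2e^zdw\,dr+r^2\Omega_{AB}(dx^A+U^Adw)(dx^B+U^Bdw).
\end{equation}
Here $\Omega_{AB}$ is the unit round metric, while $f$ and $U^A$ may so far depend on $r$ and $x^A$. From $-4l_p^2\,s\cdot K=\Psi$, the current is
\begin{equation}\label{current}
s^\mu=\f{\Psi(r)}{4l_p^2}\,\xi^\mu .
\end{equation}

To fix $U^A$, we apply \eqref{C1} to null directions close to the generator. It says that the tensor
\begin{equation}
Q_{\mu\nu}\equiv R_{\mu\nu}+4l_p^2\nabla_{(\mu}s_{\nu)}=R_{\mu\nu}+\xi_{(\mu}\p_{\nu)}\Psi
\end{equation}
is non-negative on the null cone. On the generator, $Q(k,k)=\delta=0$. So $k$ is a minimum, and the first variation along the cone vanishes. The tangent space of the cone at $k$ is $k^\perp$, which contains $\p_A$. Therefore $Q_{rA}=0$. With $\Psi'=-2e^{-z}/b^2$, this is
\begin{equation}\label{RrA}
R_{rA}=\f{r^2e^{-z}}{b^2}\,\Omega_{AB}U^B .
\end{equation}

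On the other hand, any metric of the form \eqref{Bondi} satisfies the hypersurface equation\footnote{This is Eq.~(29) of Ref.~\cite{MW} with $u=-w$, $2\beta=z$ and $h_{AB}=\Omega_{AB}$.}
\begin{equation}\label{hyper}
\left(r^4e^{-z}\,\Omega_{AB}\,\p_rU^B\right)'=2r^2R_{rA}.
\end{equation}
Combining the two, we obtain a linear equation on each generator:
\begin{equation}\label{Ueq}
z\,\p_z^2U^A+\left(\f52-z\right)\p_zU^A-U^A=0 .
\end{equation}
The function $h$ in \eqref{fh} is a solution, because for it the left-hand side equals $\f32\int_0^1dy\,\p_y[y^3(1-y^2)e^{z(1-y^2)}]=0$. Every independent solution grows as $r^{-3}$ at the center. But $\p_A$ is a Jacobi field vanishing at $p$, so $r^2\Omega_{AB}U^B=\xi\cdot\p_A$ tends to zero there. Hence
\begin{equation}\label{U}
U^A=h(z)\,U_0^A(x).
\end{equation}

In a parallel frame near $p$, we have $\p_A=r\,\p_An+\MO(r^3)$ and $\xi=u_p-r\nabla_{k_p}\xi+\MO(r^2)$. This gives $\Omega_{AB}U_0^B=-\p_An\cdot\nabla_{k_p}\xi$. So $U_0^A$ is fixed by the six components of $\nabla_{[\mu}\xi_{\nu]}$ at $p$, which are the acceleration and vorticity of the center. Thus \textit{every stationary maximizer has the form \eqref{Bondi} with \eqref{current} and \eqref{U}.}

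Finally, let the spacetime be static, with $B$ in a static slice. Then $\xi\cdot\p_A=0$ at $r=R$. Since $h>0$, \eqref{U} gives $U^A=0$ everywhere. Staticity also means that the one-form $\xi_\mu dx^\mu/\xi^2=dw-e^{-z}dr/f$ is closed, so $f$ does not depend on the angles. Calling this form $dt$, we find
\begin{equation}\label{staticmetric}
ds^2=-e^{r^2/b^2}f(r)\,dt^2+\f{dr^2}{f(r)}+r^2d\Omega^2 .
\end{equation}
Thus \textit{every static maximizer is spherically symmetric and has the same product $g_{tt}g_{rr}$ as the gravity condensate.}

\subsection{Gravity condensate with a smooth center}\label{s:center}
The entropy does not fix $f$, which requires information about the matter. Ref.~\cite{Y} offers two ways to supply it.

The first is to bound the two factors in \eqref{muT} separately outside a core, by $qT\leq\hbar/2\pi L$ and $r\sqrt f\geq\ell$. Then $\mu=2/b^2$ forces equality in both. We get $f=\ell^2/r^2$, which is exactly \eqref{KY}. By \eqref{qrange}, $T$ equals $\hbar/2\pi L$ up to a relative correction $\MO(b^2/r^2)$.

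The second is to impose $p_r=\f{2-\eta}{\eta}\rho$, which can be done down to $r=0$. We take $1\leq\eta\leq2$. From $8\pi G(\rho+p_r)=2f/b^2$ we obtain
\begin{equation}\label{rho}
8\pi G\rho=\f{\eta f}{b^2},\qquad8\pi Gp_r=\f{(2-\eta)f}{b^2}.
\end{equation}
The Hamiltonian constraint $1-(rf)'=8\pi Gr^2\rho$ becomes
\begin{equation}\label{feq}
rf'=1-f-2\eta zf .
\end{equation}
Its homogeneous solution $e^{-\eta z}/r$ is singular, so there is exactly one regular solution. It is the function $f$ in \eqref{fh}. This function is positive and analytic in $r^2$, with $f(0)=1$. The metric is therefore smooth at the center and has no horizon. For $r\gg b$ we have $f=\f{\ell^2}{r^2}[1+\MO(b^2/r^2)]$, which recovers \eqref{KY}.

We will need the estimates
\begin{equation}\label{fbounds}
\f1{1+2\eta z}\leq f\leq\f1{1+\eta z/2}.
\end{equation}
The lower one follows from $f'\leq0$ and \eqref{feq}. For the upper one, use $1-y^2\geq1-y$ in \eqref{fh}, and then $(1-e^{-x})/x\leq2/(2+x)$.

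The conservation law $p_\theta-p_r=\f r2[p_r'+(\rho+p_r)(\log\sqrt{-g_{tt}})']$ gives
\begin{equation}\label{pT}
8\pi G(p_\theta-p_r)=\f{(3-\eta)(1-f)-2(\eta-1)(2-\eta)zf}{2b^2}\geq\f{zf}{4b^2}.
\end{equation}
In the last step we used $1-f\geq\eta zf/2$, $\eta(3-\eta)\geq2$ and $(\eta-1)(2-\eta)\leq\f14$. The pressure is isotropic at the center. For $r\gg b$ we find $8\pi Gp_\theta\to1/L^2$, which is the large tangential pressure of the condensate.

The Riemann tensor is built from $G\rho$, $Gp_r$, $Gp_\theta$ and $(1-f)/r^2$. By \eqref{fbounds}, all of these are $\MO(b^{-2})$, uniformly in $r$ and $R$. At $r=R$ the metric can be joined to a Schwarzschild exterior of mass $M=R[1-f(R)]/2G$. This needs a surface stress unless $\eta=2$. Our conditions concern only the interior.

\subsection{Rotating gravity condensate}\label{s:rot}
We keep this $f$ and choose $U_0=\omega\,\p_\phi$ in \eqref{U}. The change of coordinates $dw=dt+e^{-z}dr/f$, together with an $r$-dependent shift of $\phi$, turns \eqref{Bondi} into \eqref{solution}. The metric is smooth at the center because $h$ is analytic in $r^2$.

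Take the current \eqref{current} with $\xi=\p_t$, and let $B$ be the sphere $t=0$, $r=R$. Its light-sheet is a shear-free cone $w={\rm const}$, on which $q=q_*$. In particular $q(R)=1$, so \eqref{C2} holds, and $S=S_{max}$. In Appendix~\ref{A:check} we show that, for $|\omega|b\leq1/12$ and any $R$, the vector $\xi$ is timelike, $\mu=2/b^2$, and \eqref{C1} holds in all null directions. Thus \textit{the configurations \eqref{solution} are admissible and attain $S_{max}$ for every area.}

The Komar angular momentum on $B$ is
\begin{equation}
J=\f{R^4e^{-Z}}{6G}\,\omega\,\p_rh\Big|_{R}=\f{\omega R^3Z}{G}\int_0^1dy\,y^2(1-y^2)e^{-Zy^2}.
\end{equation}
The Hawking mass of $B$ is still $M=R[1-f(R)]/2G$. For $R\gg b$ we obtain
\begin{equation}
\f{J}{GM^2}\to\sqrt{2\pi}\,\omega b ,
\end{equation}
which reaches $0.2$ in the range of $\omega$ that we have covered. The rotating model of Ref.~\cite{KY2} is perturbative in the spin and carries its angular momentum in a thin surface layer. The solution \eqref{solution} is exact in $\omega$, and its angular momentum is distributed through the bulk.

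\section{Maximum entropy $S_{max}$}\label{s:Smax}
\subsection{Logarithmic correction to the area law}
Let $\nu\equiv2\pi b^2/l_p^2$. We insert $q_*$ from \eqref{qsol} into \eqref{Smaxdef} and set $r=y\tilde r$:
\begin{equation}\label{D}
\f{\MA}{4l_p^2}-S_{max}
=\f{2\pi}{l_p^2}\int_0^R\f{d\tilde r}{\tilde r^2}\int_0^{\tilde r}dr\,r^2e^{z-\tilde z}
=\nu\int_0^1dy\,y^2\int_0^Zd\tilde z\,e^{-\tilde z(1-y^2)} .
\end{equation}
This is \eqref{main}. With $x=1-y^2$, it equals
\begin{equation}
\f\nu2\int_0^1\f{dx}{x}(1-e^{-Zx})-\f\nu2\int_0^1dx\,\f{1-e^{-Zx}}{1+\sqrt{1-x}} .
\end{equation}
The first integral is $\log Z+\gamma_E+\MO(e^{-Z})$, and the second is $2-2\log2+\MO(Z^{-1})$. This proves \eqref{log}.

For $n_s$ scalar fields, Refs.~\cite{KY4,Y} give $\sigma=n_sl_p^2/120\pi\eta^2$. With this value the correction is $-\f{n_s}{60\eta}\log(\MA/b^2)$.

\subsection{Nearly maximal configurations}
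The leading area law cannot single out the condensate. Indeed, a maximizer for any larger length $b'$, with $b<b'\ll R$, is admissible and has $S\approx\MA/4l_p^2$. The selection takes place at the order of the logarithm, and \eqref{deficit} makes it quantitative.

Let $z_e=r_e^2/2b^2$, and let $I$ be the part of a generator where $\max(2,z_e+1)\leq z\leq Z-1$. On $I$, we keep only a unit interval of $\tilde z$ in the integrals that define $q_*$ and $W$:
\begin{equation}
1-q\geq1-q_*\geq\f{(1-e^{-1})\sqrt z}{2(z+1)^{3/2}},\qquad W\geq(1-e^{-1})\,b^3\sqrt{2(z-1)} .
\end{equation}
Hence $rW(1-q)\geq b^4(1-e^{-1})^2z\sqrt{z-1}\,(z+1)^{-3/2}$. This expression increases with $z$ and exceeds $b^4/7$ at $z=2$. Keeping the last term of $X$ in \eqref{deficit}, we obtain
\begin{equation}\label{stability}
\overline{\int_I\f{dr}{r}\left(1-\f{b^2\mu}{2}\right)}\leq\f{7(S_{max}-S)}{\nu}.
\end{equation}

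Suppose that $S_{max}-S=\MO(\nu)$ as $R/b\to\infty$. The first term of \eqref{deficit}, together with \eqref{qrange}, gives $\overline{r_e^2}=\MO(b^2)$. So $I$ has an average length $\log(R/b)-\MO(1)$ in the variable $\log r$, while the integral in \eqref{stability} stays bounded. Thus \textit{a nearly maximal configuration has the null curvature of the condensate on almost all scales between $b$ and $R$.}

\subsection{Generalized Bousso bound}
The inequality $q\leq q_*$ is pointwise, so it also applies to a light-sheet stopped at a cut $r=R'\geq b$ of area $\MA'=4\pi R'^2$. The omitted part of the deficit is $\f{2\pi}{l_p^2}\int_0^{R'}dr\,r(1-q_*)$. It equals $\nu\log(R'/b)+\MO(\nu)$: the upper estimate follows from \eqref{qrange} and $q_*>0$, and the lower one from \eqref{D} with $R'$ in place of $R$. Therefore
\begin{equation}
S\leq\f{\MA-\MA'}{4l_p^2}-\f{\pi b^2}{l_p^2}\left[\log\f{\MA}{\MA'}+\MO(1)\right].
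\end{equation}
For admissible configurations with $\MA\gg\MA'$, this sharpens the generalized bound of Refs.~\cite{FMW,BFM}.

\section{Origin of the static condition}\label{s:origin}
For static spherical matter, the static condition need not be assumed. Take such a configuration with a smooth center, satisfying \eqref{C1}, \eqref{C2} and the Gibbs relation. We drop \eqref{C3} and \eqref{static}, and assume only the local inequalities
\begin{equation}\label{local}
T\leq\f{\hbar}{2\pi L},\qquad p_r\geq\f{2-\eta}{\eta}\rho ,
\end{equation}
with $1\leq\eta\leq2$. For $\eta=2$, the second is simply $p_r\geq0$. As before, $\ell=L/\eta$ and $b^2=L\ell$.

The inequality $q\leq1$ did not use the cutoff, so \eqref{muT} gives $\mu\leq2/(Lr\sqrt f)$. The pressure condition means $\rho\leq\f\eta2(\rho+p_r)$. The Hamiltonian constraint then gives $1-(rf)'\leq\f\eta2r^2\mu f\leq r\sqrt f/\ell$, that is,
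\begin{equation}\label{fineq}
rf'\geq1-f-\f{r\sqrt f}{\ell}.
\end{equation}
Let $f_0(r)\in(0,1]$ be the zero of the right-hand side. It decreases with $r$, and $f_0(0)=f(0)=1$.

Suppose that $f(r_1)<f_0(r_1)$, and let $r_0<r_1$ be the last point where the two agree. On $(r_0,r_1)$, \eqref{fineq} gives $f'>0$. Then $f(r_1)>f_0(r_0)>f_0(r_1)$, a contradiction. Hence $f\geq f_0$.

The quantity $\alpha\equiv\ell/(r\sqrt{f_0})$ satisfies $\alpha^2-\alpha=\ell^2/r^2$, so $1\leq\alpha\leq1+\ell^2/r^2$. We obtain
\begin{equation}\label{derived}
r\sqrt f\geq\f{\ell}{1+\ell^2/r^2}.
\end{equation}
This is \eqref{static}, with a correction that makes it valid at the center. The mechanism is as follows. Close to trapping, $q\leq1$ leaves little room for entropy. At bounded temperature there is then too little energy to approach trapping any further.

From \eqref{derived} we have $\mu\leq\f2{b^2}+\f2{\eta r^2}$. Integrating \eqref{transport} with this inequality gives
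\begin{equation}
\varepsilon(r)\geq\int_r^R\f{d\tilde r}{\tilde r^2}\left(\f r{\tilde r}\right)^{1/\eta}e^{z-\tilde z}.
\end{equation}
This replaces the factor $y^2$ in \eqref{D} by $y^{2+1/\eta}\geq y^3$. The deficit decreases by at most $\nu\int_0^1dy\,y^2/(1+y)<\nu/5$. Thus \textit{for static spherical matter, \eqref{C1}, \eqref{C2} and the local conditions \eqref{local} imply both the static condition \eqref{derived} and the bound $S\leq S_{max}+\nu/5$.} The logarithmic term is unchanged.

\section{Three future prospects}\label{s:conclusion}
Under conditions \eqref{C1}--\eqref{C3}, we have found the exact maximum of the entropy at fixed area. We have derived from it the spherical symmetry and redshift of the static gravity condensate, and extended the condensate to a smooth center and to finite spin. We close with three questions that this analysis does not settle.

\vskip\baselineskip
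\textbf{\textit{1. Quantum state---.}}
Our bound applies to every admissible solution of \eqref{Einstein}. Its sharpness has been shown among metrics and currents that satisfy \eqref{C1}--\eqref{C3}. For $\omega=0$ and $r\gg b$, the stress tensor agrees at leading order with the one obtained from quantum fields in Ref.~\cite{KY4}. We have not found a state that reproduces the core or the rotation. The core has the size of the cutoff, where the description by an entropy current is itself an idealization.

\vskip\baselineskip
\textbf{\textit{2. Exterior of the rotating condensate---.}}
We have not matched \eqref{solution} with $\omega\neq0$ to a vacuum exterior. By Sec.~\ref{s:cone}, the surface of an exact maximizer is round, whereas a Kerr horizon is not. The identity \eqref{deficit} gives a way to compute the entropy cost of a Kerr-shaped surface. We also expect that the restriction $|\omega|b\leq1/12$ can be relaxed.

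\vskip\baselineskip
\textbf{\textit{3. Status of the logarithm---.}}
For the static maximizer, $4\pi GM^2/\hbar=\MA/4l_p^2-\MO(\nu)$. At large mass its entropy is therefore below the Bekenstein-Hawking value, by the logarithm in \eqref{log}. This bears on the question in Ref.~\cite{Y} of which object is more typical, but it does not decide it, since horizon entropy has logarithmic corrections of its own. Moreover, our coefficient depends on the precise form of \eqref{C1}. If $\gamma|\Theta||s\cdot k|$ is added to its right-hand side, the source $1/r^2$ in \eqref{transport} becomes $(1-2\gamma q)/r^2$. A microscopic derivation of the gradient condition to this accuracy would be needed to fix the coefficient in a given theory.

\appendix
\section{Need for a local entropy condition}\label{A:example}
Take $f=1-\f45r^2/R^2$, so that the energy density is uniform, and let $p_r=\f{2-\eta}{\eta}\rho$. The conservation law gives $p_\theta\geq p_r\geq0$. Choose $T=\hbar/(2\pi\eta r\sqrt f)$. Then both inequalities \eqref{Ycond} hold for $r\geq\sqrt5\,\ell$. The Gibbs relation gives $s=4\pi\rho r\sqrt f/\hbar$, and
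\begin{equation}
S=\int_0^R\f{4\pi r^2s\,dr}{\sqrt f}=\f{2\pi}{l_p^2}\int_0^Rdr\,r\,[r(1-f)]'=\f65\cdot\f{\MA}{4l_p^2}.
\end{equation}
The core contributes negligibly for $R\gg\ell$. This is consistent with the order estimate of Ref.~\cite{Y}. It shows, however, that \eqref{Ycond} alone fixes neither the coefficient $1/4$ nor the maximizer.

\section{Admissibility of the solutions \eqref{solution}}\label{A:check}
Let $N=e^z\sqrt f$, and use the orthonormal frame
\begin{equation}
e_0=\f{\p_t-\omega h\,\p_\phi}{N},\qquad e_1=\sqrt f\,\p_r,\qquad e_2=\f{\p_\theta}{r},\qquad e_3=\f{\p_\phi}{r\sin\theta}.
\end{equation}
Then $\xi=N(e_0+ve_3)$. The extrinsic curvature of a slice $t={\rm const}$ has only a $13$ component, of magnitude $|\chi|$. Here
\begin{equation}
v=\f{\omega\,r\,e^{-z}h}{\sqrt f}\sin\theta,\qquad\chi=\omega z\,e^{-z}\,\p_zh\,\sin\theta .
\end{equation}

Relative to the static metric, the diagonal Ricci components change by
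\begin{equation}
\Delta R_{00}=-2\chi^2,\qquad\Delta R_{11}=2\chi^2,\qquad\Delta R_{22}=0,\qquad\Delta R_{33}=-2\chi^2 .
\end{equation}
These are the Kaluza-Klein terms of the reduction along $\p_\phi$, with a radial electric field of magnitude $2|\chi|$. The only off-diagonal component is $R_{03}$. Let
\begin{equation}
P_r\equiv8\pi G(\rho+p_r)=\f{2f}{b^2},\qquad P_\theta\equiv8\pi G(\rho+p_\theta)
\end{equation}
denote the static values. In the coordinates of \eqref{Bondi}, $\p_r=(e_1-e_0)/\sqrt f$. Since $h$ solves \eqref{Ueq}, the identity \eqref{hyper} implies \eqref{RrA}, which becomes $R_{03}=-\f12P_rv$.

Consider a null vector $m=e_0+n_ie_i$, with $n_in_i=1$. We have
\begin{align}
R_{\mu\nu}m^\mu m^\nu&=P_rn_1^2+(P_\theta-2\chi^2)n_2^2+(P_\theta-4\chi^2)n_3^2-P_r\,v\,n_3,\label{Rmm}\\
4l_p^2m^\mu m^\nu\nabla_\mu s_\nu&=(\xi\cdot m)\,m^\mu\p_\mu\Psi=P_r\,n_1(1-vn_3).\label{smm}
\end{align}
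For $n_1=-1$, we have $m=\sqrt f\,k$, and \eqref{Rmm} gives $\mu=2/b^2$.

It remains to bound $v$ and $\chi$. From \eqref{fh},
\begin{equation}
0\leq e^{-z}\p_zh\leq e^{-z}h\leq\min\left(1,\f{3\sqrt\pi}{4z^{3/2}}\right).
\end{equation}
From \eqref{fbounds}, $1/f\leq1+4z$. Hence $z(e^{-z}h)^2/f$ is at most $5$ for $z\leq1$, and at most $45\pi/16<9$ for $z\geq1$. For $|\omega|b\leq1/12$, this yields
\begin{equation}
v^2\leq18\,\omega^2b^2\leq\f18,\qquad4\chi^2\leq36\,\omega^2zf\leq\f{zf}{4b^2}\leq P_\theta-P_r ,
\end{equation}
where the last step is \eqref{pT}. The first inequality shows that $\xi$ is timelike. The second, with \eqref{Rmm} and \eqref{smm}, gives
\begin{equation}
R_{\mu\nu}m^\mu m^\nu-4l_p^2\,|m^\mu m^\nu\nabla_\mu s_\nu|\geq P_r(1-vn_3)(1-|n_1|)\geq0 .
\end{equation}
This is \eqref{C1} for all null directions and all $r>0$. At $r=0$ the current is Lipschitz continuous, which the setup allows.

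\begin{thebibliography}{99}
\bibitem{Bousso}
R.~Bousso, JHEP \textbf{07}, 004 (1999).

\bibitem{Dvali}
G.~Dvali and C.~Gomez, Fortsch. Phys. \textbf{61}, 742 (2013).

\bibitem{Oriti}
D.~Oriti, D.~Pranzetti and L.~Sindoni, Phys. Rev. Lett. \textbf{116}, 211301 (2016).

\bibitem{Y}
Y.~Yokokura, ``Black Hole from Entropy Maximization,'' arXiv:2309.00602.

\bibitem{KMY}
H.~Kawai, Y.~Matsuo and Y.~Yokokura, Int. J. Mod. Phys. A \textbf{28}, 1350050 (2013).

\bibitem{KY4}
H.~Kawai and Y.~Yokokura, Universe \textbf{6}, 77 (2020).

\bibitem{Y1}
Y.~Yokokura, Nucl. Phys. B \textbf{1002}, 116531 (2024), arXiv:2207.14274.

\bibitem{LY}
E.~R.~Livine and Y.~Yokokura, ``Effective Dynamics of Spherically Symmetric Static Spacetime,'' arXiv:2507.18345.

\bibitem{JY}
P.~Jai-akson and Y.~Yokokura, ``Revisiting Spherically Symmetric Spacetime I: Geometro-Hydrodynamics,'' arXiv:2601.03077.

\bibitem{FMW}
E.~E.~Flanagan, D.~Marolf and R.~M.~Wald, Phys. Rev. D \textbf{62}, 084035 (2000).

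\bibitem{BFM}
R.~Bousso, E.~E.~Flanagan and D.~Marolf, Phys. Rev. D \textbf{68}, 064001 (2003).

\bibitem{ST}
A.~Strominger and D.~Thompson, Phys. Rev. D \textbf{70}, 044007 (2004).

\bibitem{GL}
S.~Gao and J.~P.~S.~Lemos, ``Local conditions for the generalized covariant entropy bound,'' arXiv:gr-qc/0504002.

\bibitem{AV}
G.~Abreu and M.~Visser, Phys. Rev. Lett. \textbf{105}, 041302 (2010).

\bibitem{CE}
A.~Chamblin and J.~Erlich, ``Holographic Weyl Entropy Bounds,'' arXiv:hep-th/0301130.

\bibitem{BFL}
R.~Bousso, B.~Freivogel and S.~Leichenauer, Phys. Rev. D \textbf{82}, 084024 (2010).

\bibitem{MW}
T.~M\"adler and J.~Winicour, ``Bondi-Sachs Formalism,'' arXiv:1609.01731.

\bibitem{KY2}
H.~Kawai and Y.~Yokokura, Phys. Rev. D \textbf{93}, 044011 (2016).
\end{thebibliography}
\end{document}
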